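\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\bf An Elementary Proof of Intrinsic Ultracontractivity
on Manifolds with a Pole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By averaging over Euclidean balls in normal coordinates, we give a short,
self-contained proof of F.-Y. Wang's curvature criteria for intrinsic
ultracontractivity and hypercontractivity, with the same rates. One argument
covers both the Laplacian of a Cartan--Hadamard manifold and diffusions with
drift. In the second case it also removes an assumption on the measure of
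unit balls.
\end{abstract}

\noindent AMS Subject Classification: 58J35, 60J60.

\noindent Keywords: Intrinsic ultracontractivity, intrinsic super-Poincar\'e
inequality, Riccati equation, ground state.

\section{Introduction}

Throughout, $M$ is a $d$-dimensional Riemannian manifold which is connected,
complete and non-compact. Given $V\in C^2(M)$, put $L=\Delta+\nabla V$ and
$\mu=\e^V\mathrm{vol}$, and write $\mu(f)=\int f\,\dd\mu$. The closure of
the form $\mu(|\nabla f|^2)$ on $C_0^1(M)$ defines a symmetric sub-Markov
semigroup $P_t=\e^{tL}$, with kernel $h(x,y,t)$ relative to $\mu$.
Whenever $\lambda_0:=\inf\sigma(-L)$ is an eigenvalue, it is simple and has
a positive eigenfunction $\varphi_0\in C^2(M)$ with $\mu(\varphi_0^2)=1$. Then
\[
\nu:=\varphi_0^2\mu,\qquad
Q_tg:=\e^{\lambda_0t}\varphi_0^{-1}P_t(g\varphi_0)
\]
are a probability measure and a $\nu$-symmetric Markov semigroup. We reserve
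$\|\cdot\|_p$ for the norm of $L^p(\nu)$. Following Davies and Simon
\cite{DS}, $P_t$ is said to be \emph{intrinsically ultracontractive} when
\[
\|Q_t\|_{1\to\infty}
=\sup_{x,y}\frac{\e^{\lambda_0t}h(x,y,t)}{\varphi_0(x)\varphi_0(y)}
\]
is finite for every $t>0$. It is \emph{intrinsically hypercontractive} when
$\|Q_t\|_{2\to4}=1$ for some $t>0$.

Much of the literature on these properties concerns Schr\"odinger operators
and Dirichlet Laplacians on domains; see \cite{DS}, and see \cite{ABM} for
domains in manifolds whose Ricci curvature has a constant lower bound. For a
whole manifold of infinite measure, Wang \cite{W} found curvature criteria
and showed by examples that they are sharp. They come with explicit rate
functions $\beta$ in the intrinsic super-Poincar\'e inequality of \cite{W02},
\begin{equation}\label{ISP}
\mu(f^2)\le r\mu(|\nabla f|^2)+\beta(r)\mu(\varphi_0|f|)^2,
\qquad r>0,\ f\in C_0^1(M).
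\end{equation}
Our purpose is to prove these criteria by elementary means.

Fix $o\in M$ and let $\rho$ be the distance from $o$. The letters
$k,K,\gamma$ denote positive increasing functions on $[0,\infty)$, with
inverses defined by $k^{-1}(R)=\inf\{s>0:k(s)\ge R\}$. The first result is
\cite[Theorem 1.1]{W}.

\begin{thm}\label{T1}
Suppose that $M$ is a Cartan--Hadamard manifold, $d\ge2$, $L=\Delta$, and
\[
\Sec\le-k\circ\rho,\qquad \Ric\ge-K\circ\rho,\qquad\rho\gg1,
\]
where $k(\infty)=\infty$. Then $\sigma_{ess}(L)=\emptyset$, and the following
statements hold.
\begin{enumerate}
\item[$(1)$] There is $\theta>0$ such that \eqref{ISP} is satisfied by
\[
\beta(r)=\theta r^{-d/2}
\exp\Big[\theta k^{-1}(\theta/r)\sqrt{K(4+2k^{-1}(\theta/r))}\Big].
\]
\item[$(2)$] If, for some $c>0$ and $\eps\in(0,1)$,
\begin{equation}\label{G1}
k^{-1}(R)\sqrt{K(4+2k^{-1}(R))}\le cR^\eps,\qquad R\gg1,
\end{equation}
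then $P_t$ is intrinsically ultracontractive, and there is $C>0$ such that
for all $x,y\in M$ and $t>0$,
\begin{equation}\label{H}
h(x,y,t)\le\e^{-\lambda_0t}\varphi_0(x)\varphi_0(y)
\exp\big[C(1+t^{-\eps/(1-\eps)})\big].
\end{equation}
\item[$(3)$] Condition \eqref{G1} with $\eps=1$ implies intrinsic
hypercontractivity.
\end{enumerate}
\end{thm}

In the presence of a drift we take $o$ to be a pole, that is, $\exp_o$ is a
diffeomorphism. For some $m>0$, the Bakry--\'Emery tensor
$\Ric_{L,m}:=\Ric-\Hess_V-\frac1m\nabla V\otimes\nabla V$ is required to
satisfy
\begin{equation}\label{BE}
\Ric_{L,m}(\nabla\rho,\nabla\rho)\ge-K\circ\rho,\qquad\rho\gg1.
\end{equation}
The second result is \cite[Theorem 1.2]{W} under weaker hypotheses.

\begin{thm}\label{T2}
Suppose that $o$ is a pole, that \eqref{BE} holds, and that
$L\rho\ge\sqrt{\gamma\circ\rho}$ for $\rho\gg1$, where
$\gamma(\infty)=\infty$. Then $\sigma_{ess}(L)=\emptyset$, and the following
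statements hold.
\begin{enumerate}
\item[$(1)$] There is $\theta>0$ such that \eqref{ISP} is satisfied by
\[
\beta(r)=\theta r^{-(m+d+1)/2}
\exp\Big[\theta\gamma^{-1}(32/r)\sqrt{K(2+2\gamma^{-1}(32/r))}\Big].
\]
\item[$(2)$] If, for some $c>0$ and $\eps\in(0,1)$,
\begin{equation}\label{G2}
\gamma^{-1}(R)\sqrt{K(2+2\gamma^{-1}(R))}\le cR^\eps,\qquad R\gg1,
\end{equation}
then $P_t$ is intrinsically ultracontractive and \eqref{H} holds.
\item[$(3)$] Condition \eqref{G2} with $\eps=1$ implies intrinsic
hypercontractivity.
\end{enumerate}
\end{thm}

\begin{rem}
In \cite[Theorem 1.2]{W} the bound on $\Ric_{L,m}$ is imposed in all
directions, and it is further assumed that
\[
\lim_{\rho(x)\to\infty}\frac{\sqrt{K(2+2\rho(x))}}{\log^+\mu(B(x,1))}=0.
\]
When $V=0$, Bishop's volume bound shows that this last assumption always
fails. Doing without it is what lets us treat the two theorems together.
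\end{rem}

The proofs in \cite{W} start from a global bound on
$\|P_t\|_{L^1(\mu)\to L^\infty(\mu)}$. It comes from Croke's isoperimetric
inequality in one case, and from a parabolic Harnack inequality of Li--Yau
type in the other. The Harnack inequality also bounds $\varphi_0$ from below,
and Cheeger's inequality handles the exterior of a ball. Part (3) then passes
through a defective log-Sobolev inequality, a weak Poincar\'e inequality and
Gross's theorem.

We keep Wang's plan of splitting $M$ at a large ball to obtain \eqref{ISP},
but use none of these tools. The point is that on the ball of radius $R$,
the lower bound for $\varphi_0$ already costs a factor
$A=\exp[CR\sqrt{K(R+2)}]$, so losing any fixed power of $A$ is harmless.
Up to such a loss the ball can be treated as Euclidean. A single Riccati
inequality along the rays from $o$ gives both this comparison and the bound
for $\varphi_0$. Apart from that, we need only textbook facts: the Jacobi
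equation, the elliptic maximum principle, Rellich's theorem and the spectral
theorem.

The individual devices have earlier sources. Cattiaux, Guillin, Wang and Wu
\cite{CGWW} prove super-Poincar\'e inequalities for probability measures by
combining an integration by parts at infinity with a perturbed local
inequality; after \cite{W}, this is the work closest to ours. Controlling
Jacobi fields through the integrated trace of the Riccati equation goes back
to Brocks (see \cite{B}) and to Dai and Wei \cite{DW}. The exponential
barrier is of the classical Hopf type. Part (2) is deduced by Nash's method
\cite{N}, whose weighted form appears in \cite{W02,BBGM}. Part (3) uses the
same differential inequality, the device of testing on indicators from
interpolation theory, and an argument of Glimm \cite{Gl}. All of these steps
are proved below.

Section 2 establishes \eqref{ISP} for small $r$, and Section 3 derives the
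two theorems.

\section{The intrinsic super-Poincar\'e inequality}

In this section we assume that $o$ is a pole, that \eqref{BE} holds, and that
$L\rho\to\infty$ as $\rho\to\infty$. Fix $R_0\ge1$ such that \eqref{BE} and
$L\rho\ge0$ are valid on $\{\rho\ge R_0\}$, and write $B_R=\{\rho\le R\}$.

\begin{thm}\label{T3}
We have $\sigma_{ess}(L)=\emptyset$ and $\lambda_0>0$. Moreover, there is
$C>0$ such that whenever
\begin{equation}\label{rR}
0<r\le1,\qquad R\ge R_0,\qquad L\rho\ge\sqrt{8/r}\ \text{ outside }B_R,
\end{equation}
every $f\in C_0^1(M)$ satisfies
\[
\mu(f^2)\le r\mu(|\nabla f|^2)
+r^{-d/2}\exp\big[CR\sqrt{K(R+2)}\big]\,\mu(\varphi_0|f|)^2 .
\]
\end{thm}

Identify $M$ with $\mathbb R^d$ through $\exp_o$. Let $|\cdot|_E$, $D$ and
$\dd x$ be the Euclidean norm, gradient and volume, and write
$\dd\mu=w\,\dd x$. A prime denotes differentiation along the rays from $o$.
By the Gauss lemma, $\rho=|x|_E$ and $\nabla\rho=x/|x|_E$, so that
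\begin{equation}\label{polar}
L\rho=\big(\log(\rho^{d-1}w)\big)'.
\end{equation}
We prepare the proof with one lemma for the exterior of $B_R$ and one for
its interior.

\begin{lem}\label{L1}
There is $c_1\ge1$ such that \eqref{rR} implies
\begin{equation}\label{tail}
\mu(f^2)\le\frac r2\mu(|\nabla f|^2)+c_1\mu(f^21_{B_R}),\qquad f\in C_0^1(M).
\end{equation}
Furthermore, $\sigma_{ess}(L)=\emptyset$ and $\lambda_0>0$.
\end{lem}

\begin{proof}
Smooth $\rho$ inside $B_1$ to a function $\eta$ with $|\nabla\eta|\le1$.
Then $L\eta\ge-c_0$ on $M$ for some $c_0\ge0$. With $b=\sqrt{8/r}\ge1$,
integration by parts gives
\begin{align*}
b\mu(f^2)-(b+c_0)\mu(f^21_{B_R})&\le\mu(f^2L\eta)
=-2\mu(f\langle\nabla f,\nabla\eta\rangle)\\
&\le\frac b2\mu(f^2)+\frac2b\mu(|\nabla f|^2).
\end{align*}
This yields \eqref{tail} with $c_1=2(1+c_0)$.

By Rellich's theorem, a bounded sequence in the form domain has a subsequence
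converging in $L^2_{loc}$. Applying \eqref{tail} to differences, with $r$
arbitrarily small, shows that this subsequence is Cauchy in $L^2(\mu)$. Hence
$L$ has compact resolvent. Finally, \eqref{polar} shows that $\rho^{d-1}w$ is
non-decreasing along rays outside $B_{R_0}$, so $\mu(M)=\infty$. Therefore
$\varphi_0$ is not constant, and $\lambda_0=\mu(|\nabla\varphi_0|^2)>0$.
\end{proof}

\begin{lem}\label{L2}
There is $C>0$ such that for every $R\ge R_0$, with
$A=\exp[CR\sqrt{K(R+2)}]$, we have on $B_{R+1}$
\[
A^{-1}\le w\le A,\qquad \varphi_0\ge A^{-1},\qquad
|Df|_E\le A|\nabla f|\quad(f\in C^1(M)).
\]
\end{lem}

\begin{proof}
Put $\kappa=\sqrt{K(R+2)}$. Constants below depend neither on $R$ nor on the
ray considered. Since $R\ge1$ and $\kappa\ge\sqrt{K(0)}>0$, constant factors
and powers of $R$ can be absorbed in $\e^{CR\kappa}$. In particular, the
bounds hold on the compact set $B_{R_0}$, and we may work on the annulus
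$\Omega=\{R_0\le\rho\le R+2\}$.

The traced Riccati equation reads
$(\Delta\rho)'+|\Hess_\rho|^2=-\Ric(\nabla\rho,\nabla\rho)$, with the
Hilbert--Schmidt norm. Since $L\rho=\Delta\rho+V'$, condition \eqref{BE}
gives on $\Omega$
\begin{equation}\label{Ric}
(L\rho)'+q^2\le\kappa^2,\qquad
q:=\big(|\Hess_\rho|^2+(V')^2/m\big)^{1/2}.
\end{equation}

a) By Cauchy--Schwarz, $(L\rho)^2\le(d+m)q^2$. So $L\rho$ decreases along a
ray wherever it exceeds $\kappa\sqrt{d+m}$. As it is bounded on
$\{\rho=R_0\}$, we get
\[
0\le L\rho\le a:=C\kappa\quad\text{on }\Omega,
\]
where we may assume $a\ge1$. Integrating \eqref{polar} gives both bounds
on $w$.

b) The function $\psi=\e^{-a\rho}-\e^{-a(R+2)}$ satisfies
$L\psi=a(a-L\rho)\e^{-a\rho}\ge0$ on $\Omega$, while
$L\varphi_0=-\lambda_0\varphi_0\le0$. For $c=\min_{B_{R_0}}\varphi_0$ we have
$\varphi_0\ge c\psi$ on $\partial\Omega$, and hence on $\Omega$ by the maximum
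principle. Where $\rho\le R+1$, this gives
$\varphi_0\ge c(\e^a-1)\e^{-a(R+2)}\ge c\,\e^{-a(R+2)}$.

c) Integrate \eqref{Ric} along a ray and use $L\rho\ge0$ at the outer end.
This gives $\int_{R_0}^{R+2}q^2\le CR\kappa^2$, so
$\int_{R_0}^{R+2}q\le CR\kappa$ by Cauchy--Schwarz. For a constant vector
$v\ne0$ orthogonal to the ray, the Jacobi field $J=\rho v$ satisfies
$J'=\nabla_J\nabla\rho$. Therefore
\[
(\log|v|)'\le(\log|J|)'=\Hess_\rho(J,J)/|J|^2\le q,
\]
and $|v|\le\e^{CR\kappa}|v|_E$ on $\Omega$. Radial vectors have the same
length in the two metrics, so such a bound holds for all vectors. By duality
it is the asserted bound on $Df$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For $0<\delta\le1$, let $f_\delta(x)$ be the Lebesgue average of $f(x+v)$ over
the ball $|v|_E\le\delta$, whose volume is $\omega_d\delta^d$. From
$f(x+v)-f(x)=\int_0^1Df(x+sv)\cdot v\,\dd s$ we get
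\[
\int_{B_R}(f-f_\delta)^2\,\dd x\le\delta^2\int_{B_{R+1}}|Df|_E^2\,\dd x.
\]
Also,
\[
\int_{B_R}f_\delta^2\,\dd x\le\sup_{B_R}|f_\delta|\int_{B_R}|f_\delta|\,\dd x
\le\frac1{\omega_d\delta^d}\Big(\int_{B_{R+1}}|f|\,\dd x\Big)^2.
\]
Since $f^2\le2(f-f_\delta)^2+2f_\delta^2$, Lemma \ref{L2} turns these into
\[
\mu(f^21_{B_R})\le2A^4\delta^2\mu(|\nabla f|^2)
+\frac{2A^5}{\omega_d\delta^d}\,\mu(\varphi_0|f|)^2.
\]
Insert this in \eqref{tail} with $\delta^2=r/(4c_1A^4)$. The coefficient of
$\mu(|\nabla f|^2)$ becomes $r$, and that of $\mu(\varphi_0|f|)^2$ becomes a
constant times $r^{-d/2}A^{2d+5}$. Enlarging $C$ finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\begin{proof}[Proof of $(1)$ and of $\sigma_{ess}(L)=\emptyset$]
Put $s=k^{-1}(32/r)$ for Theorem \ref{T1} and $s=\gamma^{-1}(32/r)$ for
Theorem \ref{T2}. In both cases $s$ is finite, and $s\to\infty$ as $r\to0$.

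a) We claim that for all small $r$,
\begin{equation}\label{drift}
L\rho\ge\sqrt{8/r}\quad\text{outside }B_{s+1}.
\end{equation}
For Theorem \ref{T2} this is immediate. For Theorem \ref{T1} it is the usual
Hessian comparison, which we recall. Let $J\not\equiv0$ be a normal Jacobi
field along a ray, with $J(0)=0$. The Jacobi equation gives
$|J|''\ge-\Sec(J,\nabla\rho)|J|\ge0$. Thus
\[
u:=|J|'/|J|=\Hess_\rho(J,J)/|J|^2
\]
is nonnegative, and $u'+u^2\ge b^2$ for $\rho>s$, where $b=\sqrt{32/r}\ge1$.
Comparison with the solution $b\tanh(b(\rho-s))$ gives
$u\ge b\tanh1\ge b/2$ for $\rho\ge s+1$. Summing over $d-1\ge1$ orthonormal
directions proves \eqref{drift}.

b) On a Cartan--Hadamard manifold every point is a pole, and
$\Ric_{\Delta,m}=\Ric$. So by \eqref{drift}, Theorem \ref{T3} applies in both
cases. In particular, $\sigma_{ess}(L)=\emptyset$ and $\lambda_0>0$. Take
$R=s+1$. Once $s\ge1$, we have $R\le2s$ and $R+2\le2+2s$. Hence for some
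$r_0\in(0,1]$, inequality \eqref{ISP} holds on $(0,r_0]$ with
\[
\beta(r)=r^{-d/2}\exp\big[2Cs\sqrt{K(2+2s)}\big].
\]
For $r_0<r<1/\lambda_0$ it holds with the constant $\beta(r_0)$, and for
$r\ge1/\lambda_0$ it holds without the last term. In each of the three ranges,
the function stated in (1) is at least as large once $\theta\ge32$ is large
enough.
\end{proof}

\begin{proof}[Proof of $(2)$ and $(3)$]
a) Assume \eqref{G1} or \eqref{G2} with $\eps\in(0,1]$. By (1), there is
$c\ge1$ such that \eqref{ISP} holds with $\beta(r)=c\exp(cr^{-\eps})$ for
small $r$. After enlarging $c$, this is true for all $r>0$. By closure, the
inequality extends to the form domain.

Let $g\in L^2(\nu)$ with $\|g\|_1=1$, and set
\[
f_t=P_t(g\varphi_0),\qquad
y(t)=\mu(f_t^2)=\e^{-2\lambda_0t}\|Q_tg\|_2^2,\qquad
z=\frac1c\log\frac y{2c}.
\]
For $t>0$ we have $y'=-2\mu(|\nabla f_t|^2)$ and
$\mu(\varphi_0|f_t|)\le\|Q_tg\|_1\le1$. So \eqref{ISP} gives
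$y\le-\frac r2y'+\beta(r)$. When $z>0$, the choice $r=z^{-1/\eps}$ makes
$\beta(r)=y/2$. Therefore
\begin{equation}\label{ODE}
cz'\le-z^{1/\eps}\quad\text{wherever }z>0.
\end{equation}
Since $z$ is non-increasing, \eqref{ODE} holds on all of $(0,t]$ if $z(t)>0$.

b) Let $\eps<1$. Integrating \eqref{ODE} gives
\[
z(t)\le\Big(\frac{c\eps}{(1-\eps)t}\Big)^{\eps/(1-\eps)},
\]
whatever the value of $z(0)$. By the symmetry of $Q_t$,
\[
\|Q_{2t}\|_{1\to\infty}\le\|Q_t\|_{1\to2}^2
\le2c\exp\big[2\lambda_0t+Ct^{-\eps/(1-\eps)}\big].
\]
This proves \eqref{H} for $t\le1$. It follows for $t>1$ because
$\|Q_t\|_{1\to\infty}$ is non-increasing.

c) Let $\eps=1$ and $T=c\log3$. Now \eqref{ODE} gives $z(T)\le z(0)^+/3$.
Since $y(0)\ge1$, it follows that $y(T)\le2c\,y(0)^{1/3}$. For $g=1_F/\nu(F)$
we have $y(0)=1/\nu(F)$, and so
\[
\|Q_T1_F\|_2\le C\nu(F)^{5/6}\quad\text{for every measurable set }F.
\]
If $\|g\|_{4/3}\le1$, the inequalities of Minkowski and Chebyshev then yield
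\[
\|Q_Tg\|_2\le\int_0^\infty\|Q_T1_{\{|g|>s\}}\|_2\,\dd s
\le C\int_0^\infty\min\{1,s^{-10/9}\}\,\dd s=10C.
\]
By duality, $\|Q_T\|_{2\to4}\le10C$.

It remains to bring this norm down to $1$, which we do by Glimm's argument.
The spectrum of $-L$ is discrete and $\lambda_0$ is simple, so the next
eigenvalue $\lambda_1$ exceeds $\lambda_0$. Fix $t\ge T$ with
$10C\e^{-(\lambda_1-\lambda_0)(t-T)}\le1/2$. For real $g\in L^2(\nu)$ put
$a=\nu(g)$, $b=\|g-a\|_2$ and $v=Q_t(g-a)$. Then $\nu(v)=0$ and
\[
\|v\|_2\le\|v\|_4\le10C\|Q_{t-T}(g-a)\|_2\le b/2.
\]
Expanding $(a+v)^4$ and using $4av^3\le2a^2v^2+2v^4$, we obtain
\[
\|Q_tg\|_4^4\le a^4+8a^2\|v\|_2^2+3\|v\|_4^4\le(a^2+b^2)^2=\|g\|_2^4.
\]
Since $Q_t1=1$, we conclude that $\|Q_t\|_{2\to4}=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM} H. Aikawa, M. van den Berg and J. Masamune,
\emph{Intrinsic ultracontractivity for domains in negatively curved
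manifolds,} Comput. Methods Funct. Theory 21 (2021); arXiv:2103.11560.

\bibitem{BBGM} D. Bakry, F. Bolley, I. Gentil and P. Maheux,
\emph{Weighted Nash inequalities,} Rev. Mat. Iberoam. 28 (2012), 879--906;
arXiv:1004.3456.

\bibitem{B} R. Brocks, \emph{Comparison theory of distance spheres along
geodesics,} Doc. Math. 25 (2020), 2241 ff.

\bibitem{CGWW} P. Cattiaux, A. Guillin, F.-Y. Wang and L. Wu,
\emph{Lyapunov conditions for super Poincar\'e inequalities,}
J. Funct. Anal. 256 (2009), 1821--1841; arXiv:0712.0235.

\bibitem{DW} X. Dai and G. Wei, \emph{A comparison-estimate of Toponogov type
for Ricci curvature,} Math. Ann. 303 (1995), 297--306.

\bibitem{DS} E. B. Davies and B. Simon, \emph{Ultracontractivity and the heat
kernel for Schr\"odinger operators and Dirichlet Laplacians,}
J. Funct. Anal. 59 (1984), 335--395.

\bibitem{Gl} J. Glimm, \emph{Boson fields with nonlinear self-interaction in
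two dimensions,} Comm. Math. Phys. 8 (1968), 12--25.

\bibitem{N} J. Nash, \emph{Continuity of solutions of parabolic and elliptic
equations,} Amer. J. Math. 80 (1958), 931--954.

\bibitem{W02} F.-Y. Wang, \emph{Functional inequalities and spectrum
estimates: the infinite measure case,} J. Funct. Anal. 194 (2002), 288--310.

\bibitem{W} F.-Y. Wang, \emph{Intrinsic ultracontractivity on Riemannian
manifolds with infinite volume measures,} arXiv:0712.3144 (2007).

\end{thebibliography}
\end{document}
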